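# The Obstruction to a Smooth Null Infinity: Early-Time Asymptotics of Linearised Gravity Around Schwarzschild for General Data and All Spherical Harmonic Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Teukolsky and Regge–Wheeler equations on Schwarzschild near spacelike infinity, with data on an ingoing null cone and no incoming radiation from $\mathcal I^-$. Kehrberger and Masaood found the first conformally irregular term at $\mathcal I^+$ for fixed angular modes and power-law data. Kadar and Kehrberger summed over the modes for data with a longer expansion.

We remove the need for any expansion. Under a weighted bound on the data, the leading irregular part of the full solution is $M$ times an explicit Stieltjes transform of the data. For $M=0$, this proves the peeling conjecture of Kadar and Kehrberger for all data of sublinear power growth. For $N$ infalling masses, we sum the expansion of the curvature component $\alpha$ under the original hypotheses, and we find an $M^2r^{-5}\log^2r$ term missing from the formula of Kehrberger and Masaood.

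For $M>0$, we also prove two rigidity statements. Polyhomogeneous data give a solution that is smooth at $\mathcal I^+$ if and only if they are asymptotically stationary. No nontrivial compactly supported incoming gravitational wave is smooth at $\mathcal I^+$.

## 1 Introduction

This paper concerns the behaviour of gravitational radiation towards future null infinity $\mathcal I^+$ at early retarded times. We work with linearised gravity around Schwarzschild [DHR], in the scattering setup of Kehrberger and Masaood [KM], and we ask which part of the scattering data prevents the solution from being smooth in $1/r$.

We give context in §1.1, describe the setup in §1.2, and state the results in §§1.3–1.5. The proofs do not rely on the asymptotic results of earlier papers.

### 1.1 Motivation and context

Damour [Da] and Christodoulou [Ch] argued that the radiation of masses falling in from the infinite past is incompatible with a smooth null infinity. Following the scalar analysis [K], this was proved for linearised gravity around Schwarzschild in [KM]: each angular mode of $\alpha$ decays like $r^{-4}$, where peeling demands $r^{-5}$. Since then, the following has been shown.

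1. **Summation over the modes.** The errors in [KM] are not summable in $\ell$. Kadar and Kehrberger [KK] proved propagation of polyhomogeneity for a large class of quasilinear wave equations. They deduced that the estimates can be summed if the assumptions on the data are strengthened [KK, §1.1, Thm. 9.3]. In their scalar example, data $Cr^{-p}+O(r^{-p-\epsilon})$ require $\epsilon>1$, whereas $\epsilon>0$ suffices for a fixed mode.

2. **Peeling on Minkowski.** Peeling is known for suitably conformally regular data [MTV] and for polyhomogeneous data [KK]. For conormal data without an expansion, it is posed as an open problem in [KK, Conj. 1.1].

3. **The nonlinear theory.** Within assumed asymptotic expansions, the leading peeling-violating coefficient has been related to the incoming momenta and to matching conditions at spacelike infinity [BC, CR].

These results need data with an expansion or with conformal regularity. On Schwarzschild, they show that peeling fails generically. We treat data without an expansion, and we determine the exceptional cases within the polyhomogeneous class.

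### 1.2 Preliminary description of the setup

**Notation.** Let $M\ge0$ and $D=1-2M/r$. We use the double null coordinates of [KM], for which $\partial_vr=-\partial_ur=D$, in the region
$$\mathcal D=\{u\le u_0,\ v\ge v_1\}.$$
Data are posed on $\underline{\mathcal C}=\mathcal D\cap\{v=v_1\}$. We write
$$\rho(u)=r(u,v_1),\qquad \xi=\frac1r,\qquad x=\frac\rho r,\qquad w=\frac D{r^2},\qquad L=\frac{r^2}{D}\partial_v .$$
The function $\rho$ is called $r_0$ in [KM]. We assume $\rho_0:=\rho(u_0)>3M$. At fixed $u$ we have $L=r^2\partial_r=-\partial_\xi$, so $L$ measures smoothness at $\mathcal I^+$.

**The equations.** We consider
$$\partial_u(w^s\partial_v\phi)=w^{s+1}(\Lambda-2Mc\,\xi)\phi, \tag{1.1}$$
where the angular operator $\Lambda$ acts on the $\ell$-th mode as $-(\ell-s)(\ell+s+1)$. The field $\phi$ has spin $\sigma\in\mathbb N_0$, so $\ell\ge\sigma$. There are two cases.

* **Teukolsky:** $s=\sigma$ and $c=(1+s)(1+2s)$. For $s=2$, the unknown is $\phi=r^5D^{-1}\alpha$.
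* **Regge–Wheeler:** $s=0$ and $c=1-\sigma^2$. For $\sigma=2$, this is satisfied by $\underline\Psi=L^2(rD\underline\alpha)$.

Here $\alpha$ and $\underline\alpha$ are the gauge-invariant linearised curvature components, corresponding to $\Psi_0$ and $\Psi_4$.

**Definition 1.1.** A smooth field $f$ on $\underline{\mathcal C}$ has *order* $p$ if, for every $k$,
$$\|f\|_{p,k}:=\sup_{\rho\ge\rho_0}\ \rho^{p-s}\sum_{j\le2}\|(\rho\partial_\rho)^jf\|_{H^k(\mathbb S^2)}<\infty .$$

**Definition 1.2.** A smooth solution $\phi$ of (1.1) is a *scattering solution* with data $f$ if $\phi|_{\underline{\mathcal C}}=f$ and each of its modes satisfies two conditions:

* for some $p>-s-1$, we have $\phi=O(\rho^{s-p})$ on bounded $v$-intervals;
* $w^s\partial_v\phi\to0$ as $u\to-\infty$ for each $v$.

The second condition excludes incoming radiation. The solutions constructed in [KM] are of this kind by [KM, Prop. 10.2].

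### 1.3 Semi-global asymptotics for general data

Define two operators by their action on the $\ell$-th mode:
$$\Upsilon=(-1)^{\ell-s+1}\frac{(\ell-s)!}{(\ell+s)!},\qquad Q=\ell(\ell+1)-(s-\rho\partial_\rho)(s+1-\rho\partial_\rho).$$
Thus $Q\rho^{s-z}=(\ell-z)(\ell+z+1)\rho^{s-z}$. For $N\in\mathbb N_0$, set
$$S_N[f](\rho,r)=(N+2s-1)!\int_\rho^\infty\frac{(\Upsilon Qf)(y)\,y^{N-2}}{(1+y/r)^{N+2s}}\,\mathrm dy, \tag{1.2}$$
with the convention that $S_0=0$ if $s=0$. For $N+s\ge1$, we have $LS_N=S_{N+1}$.

**Theorem 1.1.** *Let $f$ have order $p>-s-1$. Then there is a unique scattering solution $\phi$ with data $f$. For all $N,k\in\mathbb N_0$ and $\varepsilon>0$, there are constants $C,K$, independent of $f$, such that throughout $\mathcal D$*
$$\big\|L^N\phi-M\,S_N[f]\big\|_{H^k(\mathbb S^2)}\le C\Big(\rho^{N+s-p}+M\rho\,r^{N+s-p-2+\varepsilon}\Big)\|f\|_{p,k+K}. \tag{1.3}$$

For $N>p+1-s$, the term $S_N[f]$ can be as large as $r^{N+s-p-1}$, so the error is almost a full power of $r$ smaller. The estimate concerns the full solution. It allows, for instance, data that oscillate in $\log\rho$ and have no leading term. Theorem 1.3 below shows that $\varepsilon$ cannot be dropped.

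For $M=0$, (1.3) says that $\phi$ is smooth at $\mathcal I^+$. The same proof works in every odd space dimension (Remark 4.1). This proves [KK, Conj. 1.1] for radiation fields growing at most like $r^{1-\eta}$ along $\underline{\mathcal C}$, for some $\eta>0$.

**Corollary 1.2.** *Let $p>-s-1$ and $f=A\rho^{s-p}+f'$, where $A$ is smooth on $\mathbb S^2$ and $\rho^{p-s}(\rho\partial_\rho)^jf'\to0$ in every $H^k$ for $j\le2$. If $N>p+1-s$, then $r^{p+1-s-N}L^N\phi$ converges in $C^\infty(\mathbb S^2)$ as $v\to\infty$. The limit is independent of $u$, and its modes are*
$$M\,(\ell-p)(\ell+p+1)\,\Gamma(p+s+1)\,\Gamma(N+s-p-1)\,\Upsilon A_\ell .$$

For $\ell\ge p$, this is the fixed-mode coefficient of [KM, Thm. 10.1]. For $\ell<p$, that coefficient was left undetermined. The summed statement holds here with a mere $o(1)$ relative error in the data.

### 1.4 The case of hyperbolic orbits

Seed data describing $N$ masses on hyperbolic orbits [KM, Def. 8.2] induce, by [KM, Prop. 8.2], the following data for $\phi=r^5D^{-1}\alpha$:
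$$f=A\rho^2+B\rho\log\rho+C\rho+f_\Delta,\qquad f_\Delta\text{ of order }1+\delta. \tag{1.4}$$
Here $A,B,C$ are smooth tensors on $\mathbb S^2$, and we may take $0<\delta<1$.

**Theorem 1.3.** *Let $M>0$, and let $f$ be as in (1.4). Then, as $r\to\infty$,*
$$r^5D^{-1}\alpha=\mathsf c_1\,r+\mathsf c_2\log^2r+(\mathsf c_3+u\,\mathsf c_4)\log r+\mathsf c_5(u)+O(r^{-\delta}) \tag{1.5}$$
*in every $H^k(\mathbb S^2)$, locally uniformly in $u$. The smooth tensors $\mathsf c_1,\dots,\mathsf c_4$ are independent of $u$, and*
$$\mathsf c_{1,\ell}=\frac{(-1)^{\ell+1}2MA_\ell}{(\ell-1)(\ell+2)},\qquad \mathsf c_{2,\ell}=(-1)^\ell\Big(2M^2A_\ell-\frac{3MB_\ell}{\ell(\ell+1)}\Big),\qquad \mathsf c_{4,\ell}=(-1)^\ell2MA_\ell .$$
*If $A=0$, then*
$$\mathsf c_{3,\ell}=\frac{(-1)^{\ell+1}6M}{\ell(\ell+1)}\Big(C_\ell+\Big(\frac3{(\ell-1)(\ell+2)}-\frac{11}6\Big)B_\ell\Big).$$
*In particular, $r^5\alpha$ has a finite limit at $\mathcal I^+$ if and only if $A=B=C=0$.*

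Thus the expansion can be summed for every $\delta>0$, with no strengthening of the hypotheses of [KM].

The value of $\mathsf c_2$ amends [KM, Thms. 1.2 and 11.1]. Only the $B$-term appears there, and the stated error $M\,O(r_0\log r)$ cannot absorb $M^2\log^2r$. In particular, a $\log^2r$ term is present even when $B=0$, as in the massless case. Remark 6.1 explains its origin.

For $\underline\alpha$, [KM, Prop. 8.2] gives $\underline\Psi|_{\underline{\mathcal C}}=2\overline A+O(\rho^{-1}\log\rho)$, with derivatives, where the bar denotes magnetic conjugation. Corollary 1.2 with $s=p=0$ and $N=2$ therefore gives, in $C^\infty(\mathbb S^2)$,
$$\lim_{v\to\infty}r^{-1}L^4(rD\underline\alpha)=2M\sum_{\ell\ge2}(-1)^{\ell+1}\ell(\ell+1)\overline A_\ell .$$

### 1.5 The characterisation of smoothness and the massless case

Call $f$ *polyhomogeneous* if it has an expansion
$$f\sim\sum_jf_j\,\rho^{s-z_j}\log^{k_j}\rho,\qquad z_j\in\mathbb C,\quad -s-1<\operatorname{Re}z_j\to\infty,$$
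with smooth coefficients, which may be differentiated arbitrarily often. Time-independent solutions of (1.1) are the kernel of
$$Z=w\,\partial_\xi^2+(s+1)w'\partial_\xi+\Lambda-2Mc\,\xi,\qquad w'=\mathrm dw/\mathrm d\xi .$$
Regard $f$ as a function of $\xi=1/\rho$. Let $p_*$ be the least value of $\operatorname{Re}z$ among the terms $\rho^{s-z}\log^k\rho$ in the expansion of $Zf$. If that expansion is trivial, we set $p_*=\infty$ and call $f$ *asymptotically stationary*.

**Theorem 1.4.** *Let $M>0$, and let $f$ be polyhomogeneous. Along every outgoing cone in $\mathcal D$, the derivative $L^N\phi$ is bounded if $N<p_*+1-s$ and unbounded if $N>p_*+1-s$. In particular, $\phi$ is smooth in $1/r$ at $\mathcal I^+$ if and only if $f$ is asymptotically stationary.*

This is a linear scattering counterpart of the expected link between smoothness and asymptotic staticity of Cauchy data, reviewed in [Fr].

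**Theorem 1.5.** *Let $M>0$. Suppose that $\alpha$ solves the Teukolsky equation, vanishes at early advanced times, and has a smooth, compactly supported radiation field $G=\lim_{u\to-\infty}r\alpha$. If $G\not\equiv0$, then there is an $N$ such that $L^N(r^5D^{-1}\alpha)$ is unbounded along every outgoing cone in $\mathcal D$.*

Here $v_1$ is chosen after the support of $G$. The theorem covers every nontrivial perturbation of [KM, Def. 8.4]. The $r^{-4}$ term can be removed by tuning the incoming wave, but no tuning restores smoothness.

**Scope.** Our results concern the gauge-invariant quantities of the linear theory. We do not revisit the gauge-dependent parts of [KM, Thm. 1.2], and we do not compute $\mathsf c_3$ when $A\ne0$.

### 1.6 Overview of the paper

In §2, we commute the equation and introduce our function classes. In §3, we prove an estimate for the inhomogeneous problem that loses only powers of $\ell$. In §4, we solve the Minkowskian problem. Theorem 1.1 is proved in §5, Theorem 1.3 in §6, and Theorems 1.4 and 1.5 in §7.

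Several tools are borrowed. The coordinates $(\rho,r)$, the commuted equations and the expansion in $M$ come from [KM, §§9, 14] and [KK]. The energy in §3 is of the $r$-weighted type introduced in [DR]. The kernel in §4 is a classical Riemann function [Co]. The point of the argument is that this kernel is a Jacobi polynomial evaluated inside its interval of orthogonality. A number of commutations independent of $\ell$ then suffices for all estimates.

## 2 The commuted equations and the function classes

### 2.1 Conventions

We expand in an orthonormal basis of spherical harmonics and treat each coefficient as a scalar, normalised so that its data have norm at most one. We write $X\lesssim Y$, or $X=O(Y)$, if
$$|X|\le C(1+\ell)^K\,Y$$
with $C,K$ independent of $\ell$ and of the point in $\mathcal D$. These constants may depend on $M,\rho_0,s,\sigma,p,\varepsilon$ and on the number of derivatives.

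Each coefficient of $f$ has norm at most $C(1+\ell)^{-k}\|f\|_{p,k}$, and there are at most $C(1+\ell)$ coefficients for each $\ell$. Hence **every estimate written with $\lesssim$ or $O$ can be summed in every $H^k(\mathbb S^2)$**, at the cost of finitely many angular derivatives of the data.

### 2.2 The equation in the coordinates $(\rho,\xi)$

Put $D_0=1-2M/\rho$. Then $\partial_v=-w\partial_\xi$ and $\partial_u=-D_0\partial_\rho+w\partial_\xi$, and $\underline{\mathcal C}=\{x=1\}$. Equation (1.1) becomes $P\phi=0$, where
$$P=(\partial_u+(s+1)w')\partial_\xi+\Lambda-2Mc\,\xi=-D_0\partial_\rho\partial_\xi+Z .$$
Define
$$E=\xi^2\partial_\xi^2+2(s+1)\xi\partial_\xi+\Lambda,\qquad F=\xi^3\partial_\xi^2+3(s+1)\xi^2\partial_\xi+c\,\xi .$$
Then $Z=E-2MF$. On functions of $\xi=1/\rho$, we have $E=-Q$. Moreover,
$$P=D_0P_0+MW,\qquad P_0=-\partial_\rho\partial_\xi+E,\qquad W=2(\rho^{-1}E-F). \tag{2.1}$$
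The operator $P_0$ is the Minkowskian one. Note that $W$ contains no $\rho$-derivatives.

Write $\phi^{(N)}=\partial_\xi^N\phi$ and $m=N+s+1$. The Leibniz rule gives (cf. [KM, Prop. 9.1])
$$w^{-m}\partial_u\big(w^m\phi^{(N+1)}\big)=(P\phi)^{(N)}-\big(\Lambda+N(N+1+2s)-2Mc_N\xi\big)\phi^{(N)}+2Ma_N\phi^{(N-1)}, \tag{2.2}$$
where
$$c_N=c+3N(N+1+2s),\qquad a_N=N\big[(N-1)(N+3s+1)+c\big].$$
Throughout §§2–6, set $n=\ell-s$. For both the Teukolsky and the Regge–Wheeler equation,
$$\Lambda+n(n+1+2s)=0,\qquad c_n=3\ell(\ell+1)+1-\sigma^2,\qquad a_n=\ell(\ell^2-\sigma^2). \tag{2.3}$$

**Lemma 2.1.** *The problem $P\phi=h$, $\phi|_{\underline{\mathcal C}}=f$ has at most one solution satisfying the two conditions of Definition 1.2.*

*Proof.* Let $\beta$ be a mode of the difference of two solutions, and put $\mu(v)=\sup_u\rho^{p-s}|\beta(u,v)|$. On a bounded $v$-interval, $r$ and $\rho$ are comparable. Since $p>-s-1$, we may integrate (1.1) from $u=-\infty$ to obtain $|\partial_v\beta|\le C\rho^{s-p-1}\mu(v)$. Thus $\mu(v)\le C\int_{v_1}^v\mu$, and so $\mu=0$. ∎

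### 2.3 The function classes

**Definition 2.1.** We write $\beta\in\mathcal X^q$ if $\beta$ is smooth and
$$\beta^{(N)}\lesssim\rho^{N+s-q}+r^{N+s-q}\qquad\text{for all }N\ge0.$$
We write $\beta\in\mathcal Y^q$ if this holds without the second term. Finally, $\mathcal X^{q-}=\bigcap_{\varepsilon>0}\mathcal X^{q-\varepsilon}$.

Since $\rho_0\le\rho\le r$, these classes decrease with $q$, are preserved by $\xi\partial_\xi$, and satisfy $\xi\mathcal X^q\subset\mathcal X^{q+1}\subset\rho^{-1}\mathcal X^q$. Consequently,
$$W\mathcal X^q\subset\rho^{-1}\mathcal X^q,\qquad W\mathcal Y^q\subset\mathcal Y^{q+1}\subset\rho^{-1}\mathcal X^q. \tag{2.4}$$
For $q>-s-1$, elements of $\mathcal X^q$ satisfy both conditions of Definition 1.2.

## 3 A robust estimate for the inhomogeneous problem

**Proposition 3.1.** *Let $M\ge0$, $q>-s-\frac12$ and $h\in\rho^{-1}\mathcal X^{q-1}$. Then there is a $\beta\in\mathcal X^{q-}$ with $P\beta=h$ and $\beta|_{\underline{\mathcal C}}=0$. The bounds on $\beta$ depend linearly on those on $h$.*

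*Proof.* Fix a noninteger $q'\in(-s-\frac12,q)$. We may take $h$ to be real. Assume first that $h$ vanishes for large $\rho$. Let $\beta$ be the solution of the characteristic initial value problem that vanishes on $\underline{\mathcal C}$ and for large $\rho$.

*Step 1: The energy estimate.* Put
$$\nu=\max\big(s-q'-\tfrac12,\,-1\big).$$
Then $-1\le\nu<2s$, $\nu\ne-\frac12$ and $\nu>s-q-\frac12$. With $g=h+2Mc\,\xi\beta$, the equation reads
$$\partial_u(w^s\partial_v\beta)+|\Lambda|w^{s+1}\beta=-w^{s+1}g .$$
Multiply by $2w^{\nu-s}\partial_v\beta$. Because $r>3M$, the function $w$ increases with $u$ and decreases with $v$. Hence $\partial_uw^{\nu-2s}\le0$ and $\partial_vw^{\nu+1}\le0$, and we get
$$\partial_u\big(w^\nu(\partial_v\beta)^2\big)+\partial_v\big(|\Lambda|w^{\nu+1}\beta^2\big)\le2w^{\nu+1}|\partial_v\beta|\,|g| .$$
Let $\|\cdot\|$ be the $L^2(\mathrm dv)$ norm on $[v_1,V]$, and set $e(u)=\|w^{\nu/2}\partial_v\beta\|$. Integrating in $v$ gives
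$$(e^2)'\le Ce\,\|r^{-\nu-2}g\|.$$
By Cauchy–Schwarz,
$$|\beta|\le Ce\,\big(\rho^{\nu+1/2}+r^{\nu+1/2}\big). \tag{3.1}$$
Using (3.1) and the bound on $h$, we find
$$\|r^{-\nu-2}\xi\beta\|\le C\rho^{-2}e,\qquad \|r^{-\nu-2}h\|\lesssim\rho^{s-q-\nu-3/2}.$$
The constants denoted $C$ are independent of $\ell$ and $V$, and both powers of $\rho$ are integrable. Grönwall's inequality therefore yields $e\lesssim\rho^{s-q-\nu-1/2}$. For either value of $\nu$, (3.1) then gives
$$\beta\lesssim\rho^{s-q'}+r^{s-q'}.$$

*Step 2: Higher derivatives.* Assume the $\mathcal X^{q'}$ bounds up to order $N$, and put $k=N+s-q'$. We integrate (2.2) from $u=-\infty$ along constant $v$. Let $y\ge\rho$ and $R$ be the values of $\rho$ and $r$ along this ray. Then $R$ is comparable to $r+y$, since $\mathrm dR/\mathrm dy\in[1,3]$. Thus
$$\beta^{(N+1)}\lesssim\int_\rho^\infty\Big(\frac rR\Big)^{2m}\Big(y^k+R^k+y^{-1-(q-q')}R^{k+1}\Big)\mathrm dy\lesssim\rho^{k+1}+r^{k+1}.$$
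Here we used $k\ne-1$ and $k+1<2m$. Each step of this induction costs a factor $C(1+\ell)^2$.

*Step 3: Removing the cutoff.* For general $h$, cut off smoothly at $\rho\sim j$. The cut-off sources converge to $h$ in the bounds defining $\rho^{-1}\mathcal X^{q-1-\eta}$, for every $\eta>0$. By Steps 1 and 2, the solutions converge in those defining $\mathcal X^{q'}$.

The equation expresses $\partial_\rho\partial_\xi\beta$ through $\xi$-derivatives, and $\beta=-\int_\xi^{1/\rho}\beta^{(1)}$. Hence all derivatives converge locally uniformly, and the limit is a smooth solution. ∎

## 4 Solving the Minkowskian problem

We first record the action of $P_0$ on homogeneous functions. With $E$ written in the variable $x$,
$$P_0\big(\rho^{s-z}\Phi(x)\big)=\rho^{s-z}\big[E\Phi-(x\partial_x+s-z+1)\Phi'\big]. \tag{4.1}$$
The bracket is a hypergeometric operator. For $\operatorname{Re}z>-s-1$, it annihilates the polynomial
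$$\Phi_0(x;z)={}_2F_1(-n,\ell+s+1;\,z+s+1;\,1-x). \tag{4.2}$$

We will also use Mellin inversion. If $f$ has order $p$, extend it to a $C^2$ function on $(0,\infty)$ that vanishes for $\rho\le\rho_0/2$ and has comparable norm. For $p'<p$,
$$f(\rho)=\frac1{2\pi i}\int_{\operatorname{Re}z=p'}\tilde f(z)\rho^{s-z}\,\mathrm dz,\qquad \tilde f(z)=\int_0^\infty f(y)y^{z-s-1}\,\mathrm dy\lesssim(1+|z|)^{-2}. \tag{4.3}$$

**Proposition 4.1.** *Let $f$ have order $p>-s-1$, and let $J(X)={}_2F_1(-n,\ell+s+1;1;X)$. Then*
$$\phi_0=f(\rho)+(1-x)\int_0^1t^{2s}f(\rho/t)\,J'\big((1-x)(1-t)\big)\,\mathrm dt \tag{4.4}$$
*solves $P_0\phi_0=0$ with data $f$, and $\phi_0\in\mathcal Y^p$. The $\mathcal Y^p$ bounds depend on $f$ only through $\sup\rho^{p-s}|f|$.*

*Proof.* For $f=\rho^{s-z}$, expand $J$ in powers and use
$$k\int_0^1t^{z+s}(1-t)^{k-1}\,\mathrm dt=\frac{k!}{(z+s+1)_k}.$$
This shows that (4.4) equals $\rho^{s-z}\Phi_0(x;z)$, which is a solution. For general $f$, superposition by (4.3) gives $P_0\phi_0=0$ in distributions. Since $\phi_0$ is smooth, the equation holds classically.

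Next, $J(X)=P_n^{(0,2s)}(1-2X)$ is a Jacobi polynomial. By [Sz, Thm. 7.32.1], it satisfies $|J|\le\binom{n+2s}{2s}$ on $[0,1]$. Markov's inequality then gives
$$|J^{(k)}|\le(2n^2)^k\binom{n+2s}{2s}\qquad\text{on }[0,1].$$
The argument of $J'$ in (4.4) lies in $[0,1]$. Also $t^{2s}|f(\rho/t)|\lesssim\rho^{s-p}t^{p+s}$, which is integrable in $t$. Hence $\partial_x^N\phi_0\lesssim\rho^{s-p}$ for all $N$, and the claim follows from $\partial_\xi=\rho\,\partial_x$. ∎

**Remark 4.1.** On $\mathbb R^{1+d}$ with $d\ge3$ odd, $r^{(d-1)/2}$ times a free wave satisfies (1.1) with $M=s=0$ and with $\ell$ replaced by the integer $\ell+\frac{d-3}2$. Proposition 4.1 thus gives smoothness at $\mathcal I^+$ in all these dimensions whenever $p>-1$. We do not treat the faster growth that [KK, Conj. 1.1] also allows.

## 5 Asymptotic analysis for general data

### 5.1 Overview of the proof

The proof of Theorem 1.1 has three steps. We first split the solution into its Minkowskian part, a term linear in $M$, and a remainder. We then find the irregular part of the linear term for power-law data, uniformly in the imaginary part of the exponent. Finally, we superpose these solutions.

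### 5.2 The decomposition of the solution

Let $\phi_0$ be given by (4.4). By (2.4) and Proposition 3.1 with $M=0$, there is a solution of
$$P_0\phi_1=-W\phi_0,\qquad \phi_1|_{\underline{\mathcal C}}=0,\qquad \phi_1\in\mathcal X^{(p+1)-}.$$
By (2.1) and (2.4),
$$P(\phi_0+M\phi_1)=M^2h_2,\qquad h_2:=2\rho^{-1}W\phi_0+W\phi_1\in\rho^{-1}\mathcal X^{(p+1)-}. \tag{5.1}$$
Applying Proposition 3.1 to $P\phi_\Delta=-h_2$, we obtain the scattering solution
$$\phi=\phi_0+M\phi_1+M^2\phi_\Delta,\qquad \phi_0\in\mathcal Y^p,\quad\phi_\Delta\in\mathcal X^{(p+2)-}. \tag{5.2}$$
It is unique by Lemma 2.1. The sum over the modes is smooth, because $\rho$-derivatives are recovered from the equation as in Step 3 of §3.

The terms $\phi_0$ and $M^2\phi_\Delta$ are bounded by the right-hand side of (1.3). It remains to analyse $\phi_1$.

### 5.3 The term linear in $M$ for power-law data

Let $f=\rho^{s-z}$ with $\operatorname{Re}z>-s-1$. By scaling and Lemma 2.1, $\phi_1=\rho^{s-z-1}\Phi_1(x;z)$.

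The map $f\mapsto\phi_1$ is linear, and its bounds involve only a weighted supremum of $f$. Hence $\Phi_1$ is holomorphic in $z$ and satisfies
$$\Phi_1^{(N)}\lesssim1+x^{\operatorname{Re}z+1-s-N-\varepsilon}, \tag{5.3}$$
uniformly in $\operatorname{Im}z$ and locally uniformly in $\operatorname{Re}z$. Derivatives of profiles such as $\Phi_1$ are taken in $x$. By (4.1),
$$(x\partial_x+s-z)\Phi_1'=E\Phi_1+H,\qquad H=2(E-F)\Phi_0, \tag{5.4}$$
and all derivatives of $H$ are $O(1)$.

**Proposition 5.1.** *Let $N\ge1$ and $\gamma=N+s-z-1$. If $-s-1<\operatorname{Re}z<N+s-1$, then, uniformly in $\operatorname{Im}z$,*
$$\Phi_1^{(N)}=C_N(z)\,x^{-\gamma}+O\big(1+x^{1-\operatorname{Re}\gamma-\varepsilon}\big), \tag{5.5}$$
*where*
$$(-1)^NC_N(z)=\Upsilon\,(\ell-z)(\ell+z+1)\,\Gamma(z+s+1)\,\Gamma(\gamma). \tag{5.6}$$

*Proof.* We may assume $\varepsilon<1$. Differentiating (5.4) $N-1$ times and using (5.3), we find
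$$x^{1-\gamma}\partial_x\big(x^\gamma\Phi_1^{(N)}\big)=x\Phi_1^{(N+1)}+\gamma\Phi_1^{(N)}=O\big(1+x^{1-\operatorname{Re}\gamma-\varepsilon}\big). \tag{5.7}$$
Since $\operatorname{Re}\gamma>0$, the derivative of $x^\gamma\Phi_1^{(N)}$ is integrable at $x=0$. This proves (5.5), with $C_N(z)=\lim_{x\to0}x^\gamma\Phi_1^{(N)}$ holomorphic in the stated strip.

Equation (5.7) also gives $C_{N+1}=-\gamma C_N$, and the values in (5.6) obey the same relation. By analytic continuation, it therefore suffices to prove (5.6) for $N=n+1$ and $-s-1<\operatorname{Re}z<\ell$. This only identifies a constant, so we can now keep $\ell$ fixed.

By (4.2), $\phi_0$ is a polynomial of degree $n$ in $\xi$, with
$$\phi_0^{(n)}=\kappa\rho^{\ell-z},\qquad \kappa=\frac{n!\,(2\ell)!\,\Gamma(z+s+1)}{(\ell+s)!\,\Gamma(z+\ell+1)}.$$
If $n\ge1$, we also have
$$\phi_0^{(n-1)}=\kappa\rho^{\ell-z}\Big(\xi-\frac{\ell-z}{2\ell\rho}\Big).$$
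Furthermore, $(E\phi_0)^{(n)}=0$ and $(F\phi_0)^{(n)}=c_n\xi\phi_0^{(n)}+a_n\phi_0^{(n-1)}$. Apply (2.2), with $M=0$ and $N=n$, to $P_0\phi_1=-W\phi_0$. By (2.3),
$$r^{2\ell+2}\partial_u\big(r^{-2\ell-2}\phi_1^{(n+1)}\big)=2\kappa\Big[(c_n+a_n)\frac{\rho^{\ell-z}}r-\tfrac12(\ell^2-\sigma^2)(\ell-z)\rho^{\ell-z-1}\Big].$$
This also holds for $n=0$, since then $\ell=\sigma$.

We integrate from $u=-\infty$ along a Minkowskian ray, on which $r-\rho$ is constant. The boundary term vanishes by (5.3). Dividing by $r^{\ell-z}$ and letting $r\to\infty$ turns the integrals into Beta functions:
$$\begin{aligned}C_{n+1}&=2\kappa\Big[(c_n+a_n)\mathrm B(\ell-z+1,\ell+z+2)-\tfrac12(\ell^2-\sigma^2)(\ell-z)\mathrm B(\ell-z,\ell+z+2)\Big]\\&=2\kappa\,\frac{\Gamma(\ell-z+1)\Gamma(\ell+z+2)}{(2\ell+2)!}\Big[c_n+a_n-(\ell+1)(\ell^2-\sigma^2)\Big].\end{aligned}$$
By (2.3), the last bracket equals $(\ell+1)(2\ell+1)$. Therefore
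$$C_{n+1}=\frac{n!}{(\ell+s)!}\,(\ell+z+1)\,\Gamma(z+s+1)\,\Gamma(\ell-z+1),$$
which is (5.6) for $N=n+1$. ∎

### 5.4 The proofs of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* It suffices to consider small $\varepsilon$. There are three cases.

*Case 1: $p>N+s-1$.* This includes $N=s=0$. Both $L^N\phi_1$ and $S_N[f]$ are $O(\rho^{N+s-p-1+\varepsilon})$, so (1.3) follows from (5.2).

*Case 2: $p\le N+s-1$ and $N\ge1$.* Put $p'=p-\varepsilon/2$. By (4.3), (5.3) and linearity,
$$L^N\phi_1=\frac{(-1)^N}{2\pi i}\int_{\operatorname{Re}z=p'}\tilde f(z)\,\rho^\gamma\,\Phi_1^{(N)}(x;z)\,\mathrm dz .$$
We insert (5.5), with $\varepsilon/2$ in place of $\varepsilon$. Since $\tilde f$ is integrable along the contour, the error contributes
$$O\big(\rho^{N+s-p'-1}+\rho\,r^{N+s-p-2+\varepsilon}\big).$$

For the main term, note that $(\ell-z)(\ell+z+1)\tilde f(z)$ is the Mellin transform of $Qf$, and that
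$$\Gamma(z+s+1)\Gamma(\gamma)\,r^\gamma=(N+2s-1)!\int_0^\infty\frac{y^{s-z}\,y^{N-2}}{(1+y/r)^{N+2s}}\,\mathrm dy. \tag{5.8}$$
The left-hand side decays exponentially in $\operatorname{Im}z$. By Parseval's formula for the Mellin transform, the main term therefore equals (1.2) with the lower limit $\rho$ replaced by $0$. The integral over $(0,\rho)$ is $O(\rho^{N+s-p'-1})$. This proves (1.3).

*Case 3: $N=0$ and $s\ge1$.* On $\underline{\mathcal C}$, we have $\phi-MS_0[f]=O(\rho^{s-p})$. We integrate the estimate for $N=1$ in $\xi$, choosing $\varepsilon$ so that $s-p-2+\varepsilon\ne0$.

In each case, the estimate can be summed by §2.1. ∎

*Proof of Corollary 1.2.* After division by $r^{N+s-p-1}$, the error in (1.3) tends to zero. Substitute $y=rt$ in (1.2). By dominated convergence in each $H^k$, the contribution of $f'$ tends to zero. The contribution of $A$ is given by (5.8) with $z=p$. ∎

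## 6 Asymptotics for $\alpha$ arising from the physical data

We now prove Theorem 1.3, so $s=2$ and $M>0$. By linearity, we may treat the terms of (1.4) separately. For each of them we expand $\partial_r\phi=r^{-2}L\phi$ at fixed $u$. Estimates involving $r$ in this section are locally uniform in $u$.

### 6.1 The subleading terms of the data

For $f_\Delta$, Theorem 1.1 with $p=1+\delta$ and $N=1$ gives
$$\partial_r\phi=O(r^{-1-\delta}). \tag{6.1}$$

The data $B\rho\log\rho+C\rho$ have order $1-\varepsilon$, so $L\phi=MS_1[f]+O(r^{2\varepsilon})$. With $\lambda=(\ell-1)(\ell+2)$, we have
$$Q\rho=\lambda\rho,\qquad Q(\rho\log\rho)=\lambda\rho\log\rho+3\rho .$$
Using $\int_0^\infty(1+t)^{-5}\,\mathrm dt=\frac14$ and $\int_0^\infty(1+t)^{-5}\log t\,\mathrm dt=-\frac{11}{24}$, we obtain
$$\partial_r\phi=\frac{(-1)^{\ell+1}6M}{\ell(\ell+1)\,r}\Big[B\log r+C+\Big(\frac3\lambda-\frac{11}6\Big)B\Big]+O(r^{-2+2\varepsilon}). \tag{6.2}$$

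### 6.2 The leading term of the data

Let $f=\rho^2$, so that $z=0$. We write $O_\infty$ for bounds on functions of $x$ that persist under arbitrarily many applications of $x\partial_x$. Functions of size $O_\infty(x^{-\varepsilon})$ for every $\varepsilon>0$ belong to $\mathcal X^{2-}$.

*First order in $M$.* Proposition 5.1, applied for all $N\ge1$, gives
$$\Phi_1=\frac ax+O_\infty(x^{-\varepsilon}),\qquad a=-C_1(0)=\frac{2(-1)^{\ell+1}}\lambda .$$
Since $E(1/x)=(\Lambda-4)/x=-\lambda/x$, it follows that
$$E\Phi_1=\frac bx+O_\infty(x^{-\varepsilon}),\qquad b=2(-1)^\ell .$$
Equation (5.4) now reads $(x^2\Phi_1')'=b+O(x^{1-\varepsilon})$. Hence
$$\Phi_1'=-\frac a{x^2}+\frac bx+O(x^{-\varepsilon}). \tag{6.3}$$

*Second order in $M$.* The source in (5.1) depends only on $x$:
$$h_2=2H+2(E-F)\Phi_1=\frac{2b}x+O_\infty(x^{-\varepsilon}).$$
Let $\phi_2\in\mathcal X^{2-}$ solve $P_0\phi_2=-h_2$ with zero data. By scaling, $\phi_2=\Phi_2(x)=O_\infty(x^{-\varepsilon})$. By (4.1),
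$$(x\Phi_2')'=E\Phi_2+h_2=\frac{2b}x+O(x^{-\varepsilon}).$$
Therefore, for some constant $b'=O(1)$,
$$x\Phi_2'=2b\log x+b'+O(x^{1-\varepsilon}). \tag{6.4}$$

*The remainder.* Write $\phi=\phi_0+M\phi_1+M^2\phi_2+M^3\phi_3$. By (2.1) and (2.4),
$$P\phi_3=-2\rho^{-1}h_2-W\phi_2\in-\frac{4b}{\rho^2\xi}+\rho^{-1}\mathcal X^{2-}.$$
To remove the explicit term, set $\chi(\rho)=\frac{2b}M\log D_0$. Then $\chi=O(\rho^{-1})$ and $D_0\chi'=4b/\rho^2$, so
$$P(\chi\log x)=-\frac{4b}{\rho^2\xi}+\chi\,Z\log x\in-\frac{4b}{\rho^2\xi}+\rho^{-1}\mathcal X^{2-}.$$
The function $\chi\log x$ vanishes on $\underline{\mathcal C}$. Proposition 3.1 and Lemma 2.1 therefore give $\phi_3-\chi\log x\in\mathcal X^{3-}$. In particular,
$$\partial_\xi\phi_3=\chi r+O(r^\varepsilon). \tag{6.5}$$

Combining (6.3)–(6.5) with $\partial_r=-\xi^2\partial_\xi$, we find
$$\partial_r\phi=Ma+2M^2b\,\frac{\log r}r-\frac{Mb\big(\rho+2M\log(\rho-2M)\big)+M^2b'}r+O(r^{-2+\varepsilon}). \tag{6.6}$$
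By the definition of the tortoise coordinate, $\rho+2M\log(\rho-2M)$ equals $-u$ plus a constant.

*Proof of Theorem 1.3.* Add (6.1), (6.2) and $A$ times (6.6). For small $\varepsilon$, the total error is $O(r^{-1-\delta})$. Integration in $r$ gives (1.5) with the stated coefficients. All bounds are polynomial in $\ell$, so the expansion can be summed.

Finally, $r^5\alpha$ has a limit precisely when $\mathsf c_1,\dots,\mathsf c_4$ vanish. The vanishing of $\mathsf c_1$, $\mathsf c_2$ and $\mathsf c_3$ forces, in turn, $A=0$, $B=0$ and $C=0$. The converse is immediate. ∎

**Remark 6.1.** For $\ell=2$, the new term can be checked by hand. Here $\Phi_0=1$, $H=-30x$ and
$$\Phi_1=-\frac1{2x}+2\log x+5x-\frac92 .$$
The equation for $\Phi_2$ is $\big(x(1-x)^5\Phi_2'\big)'=(1-x)^4h_2$, with $h_2=4/x+O(1)$. Hence $\Phi_2\sim2\log^2x$.

More generally, the term $Mb\,u\log r$ contains $-2M^2b\log\rho\log r$. Scaling forces this to be part of $M^2b\log^2(r/\rho)$.

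## 7 The characterisation of smoothness

### 7.1 Proof of Theorem 1.4

At $\xi=0$, the operator $Z$ has the indicial roots $\ell-s$ and $-\ell-s-1$. The larger root gives a stationary solution $\zeta_\ell=\xi^{\ell-s}(1+O(\xi))$ that is analytic at $\xi=0$. It is a scattering solution, and it is smooth at $\mathcal I^+$.

**Lemma 7.1.** *Let $p\le p_*$ be finite. There is a finite linear combination $\zeta$ of stationary solutions $\zeta_\ell$, with $\ell<p$, such that the expansion of $f-\zeta$ has no term with $\operatorname{Re}z<p$.*

*Proof.* Fix a mode. Let $g$ be the sum of its terms with least $\operatorname{Re}z$, and suppose this value is less than $p$. The corresponding terms of $Zf$ are $-Qg$, so $Qg=0$.

The kernel of $Q$ is spanned by $\rho^{s-\ell}$ and $\rho^{s+\ell+1}$, and the latter is excluded by $\operatorname{Re}z>-s-1$. Thus $g$ is a multiple of $\rho^{s-\ell}$, with $\ell<p$.

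Subtracting this multiple of $\zeta_\ell$ leaves $Zf$ unchanged, and only terms with $\operatorname{Re}z>\ell$ remain. The same argument then shows that none of them has $\operatorname{Re}z<p$. ∎

*Boundedness.* Let $N<p_*+1-s$. By Lemma 7.1, there is a $\zeta$ such that $f-\zeta$ has some order $p>N+s-1$. Theorem 1.1 then bounds $L^N(\phi-\zeta)$, and hence $L^N\phi$, along each outgoing cone.

*Unboundedness.* Let $p_*<\infty$ and $N>p_*+1-s$. By Lemma 7.1, we can write $f-\zeta=g+f'$. Here $g$ collects the terms with $\operatorname{Re}z=p_*$, and $f'$ has order greater than $p_*$. By the definition of $p_*$, there is a mode in which
$$Qg=\sum_z\rho^{s-z}\pi_z(\log\rho)$$
is a nonempty finite sum with nonzero polynomials $\pi_z$.

Apply Theorem 1.1 with $p=p_*-\varepsilon$, and use (5.8) and its $z$-derivatives. At fixed $u$, this gives
$$L^N\phi=M\Upsilon\,r^{N+s-p_*-1}\Big(\sum_zr^{-i\operatorname{Im}z}\,\tilde\pi_z(\log r)+o(1)\Big).$$
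The polynomial $\tilde\pi_z$ has the same degree as $\pi_z$. Its leading coefficient is that of $\pi_z$ multiplied by $\Gamma(z+s+1)\Gamma(N+s-z-1)\ne0$.

The highest power of $\log r$ in the sum is thus multiplied by a nonzero trigonometric sum in $\log r$. Such a sum does not tend to zero. Since $N+s-p_*-1>0$, it follows that $L^N\phi$ is unbounded. ∎

### 7.2 Proof of Theorem 1.5

Fix a mode in which $G\not\equiv0$, and put $\psi=w^2\phi=rD\alpha$. In the coordinates $(v,\xi)$, the Teukolsky equation reads
$$\partial_v\partial_\xi\psi=w\,\partial_\xi^2\psi-w'\partial_\xi\psi-\big((\ell-1)(\ell+2)+6M\xi\big)\psi .$$
Its coefficients are smooth, and $\mathcal I^-=\{\xi=0\}$ is characteristic. The solution $\psi$ is determined by the characteristic data $G$ on $\{\xi=0\}$ and zero on an early cone of constant $v$. It is therefore smooth up to $\xi=0$.

Its Taylor coefficients, $\psi\sim\sum_j\psi_j(v)\xi^j$, satisfy $\psi_0=G$ and, with $\psi_{-1}=0$,
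$$j\psi_j'=p_j\psi_{j-1}-2Mq_j\psi_{j-2}, \tag{7.1}$$
where
$$p_j=(j-3-\ell)(j-2+\ell),\qquad q_j=(j-3)(j-5).$$
For $v\ge v_1$ we have $G=0$. Thus $\phi$ is a scattering solution in $\mathcal D$ with polyhomogeneous data of order $-1$. By Theorem 1.4, it suffices to show that these data are not asymptotically stationary.

Suppose that they are. By Lemma 7.1, the $\psi_j(v_1)$ are the Taylor coefficients of a stationary solution. The recursion (7.1) then forces every $\psi_j$ to be constant for $v\ge v_1$. Hence every $\psi_j'$ has compact support, and its Laplace transform
$$T_j(\tau)=\int e^{-\tau v}\psi_j'(v)\,\mathrm dv$$
is entire. By (7.1), $T_j=\tau^{-j}\,\Pi_j\,T_0$, where the polynomials $\Pi_j$ are defined by
$$\Pi_{-1}=0,\qquad\Pi_0=1,\qquad j\,\Pi_j=p_j\Pi_{j-1}-2M\tau\,q_j\Pi_{j-2}.$$

For $j\ge1$, the coefficient $p_j$ vanishes only at $j=\ell+3$. So $\varpi:=\Pi_{\ell+1}(0)\ne0$, while $\Pi_j(0)=0$ for $j\ge\ell+3$. The recursion gives
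$$\Pi_{\ell+2}(0)=-\frac{2\ell\,\varpi}{\ell+2},\qquad \Pi_{\ell+3}'(0)=-\frac{2M\ell(\ell-2)\,\varpi}{\ell+3},$$
and then
$$(\ell+4)\,\Pi_{\ell+4}'(0)=\frac{4M\ell(\ell+1)(2\ell+1)\,\varpi}{(\ell+2)(\ell+3)}\ne0 .$$
For $j\ge\ell+5$, we have $j\,\Pi_j'(0)=p_j\Pi_{j-1}'(0)$. Thus $\Pi_j$ has a simple zero at the origin for every $j\ge\ell+4$.

Since $T_j$ is entire, $T_0$ vanishes at the origin to order at least $j-1$, for all large $j$. Hence $T_0\equiv0$, and so $G'\equiv0$. As $G$ has compact support, $G\equiv0$, which is a contradiction. ∎

## References

[BC] G. Boschetti, M. Campiglia, *Peeling-violating coefficients in classical gravitational scattering*, arXiv:2603.22681.

[Ch] D. Christodoulou, *The global initial value problem in general relativity*, in: The Ninth Marcel Grossmann Meeting, World Scientific, 2002.

[Co] E. T. Copson, *On the Riemann–Green function*, Arch. Rational Mech. Anal. 1 (1958).

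[CR] G. Compère, S. Robert, *A proof of conservation laws in gravitational scattering: tails and breaking of peeling*, arXiv:2603.08705.

[Da] T. Damour, *Analytical calculations of gravitational radiation*, in: Proceedings of the Fourth Marcel Grossmann Meeting, 1986.

[DHR] M. Dafermos, G. Holzegel, I. Rodnianski, *The linear stability of the Schwarzschild solution to gravitational perturbations*, Acta Math. 222 (2019).

[DR] M. Dafermos, I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, arXiv:0910.4957.

[Fr] H. Friedrich, *Peeling or not peeling – is that the question?*, Class. Quantum Grav. 35 (2018), 083001.

[K] L. Kehrberger, *The Case Against Smooth Null Infinity III: Early-Time Asymptotics for Higher ℓ-Modes of Linear Waves on a Schwarzschild Background*, Ann. PDE 8 (2022), 12.

[KK] I. Kadar, L. Kehrberger, *Scattering, Polyhomogeneity and Asymptotics for Quasilinear Wave Equations From Past to Future Null Infinity*, arXiv:2501.09814.

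[KM] L. Kehrberger, H. Masaood, *The Case Against Smooth Null Infinity V: Early-Time Asymptotics of Linearised Gravity Around Schwarzschild for Fixed Spherical Harmonic Modes*, arXiv:2401.04179. Citations refer to the version of January 2024.

[MTV] J. Marajh, G. Taujanskas, J. A. Valiente Kroon, *Controlled regularity at future null infinity from past asymptotic initial data: the wave equation*, arXiv:2508.04690.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
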